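\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\TV{\mathrm{TV}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\one{\mathbf{1}}

\title{Minimax inference for the tree of a hierarchical\\ Archimedean copula with arbitrary generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Likelihood ratio tests for the tree of a hierarchical Archimedean copula (HAC) have limit laws that depend on nuisance parameters, and they can fail badly when the generators are misspecified. We show that the tree can be tested and selected at optimal rates without specifying the generators. The total variation distance from a HAC to the HACs on a given tree is bounded above and below through the probabilities that one variable falls between two others, with constants free of the generators. This gives a test of node collapse whose null distribution is exactly binomial, finite-sample confidence sets for the tree, and a polynomial-time tree estimator. For $d$ variables, $n$ observations with known margins, and trees of bounded depth, the minimax total variation error of tree selection is of exact order $d\sqrt{\log d/n}$, with no separation between nodes assumed. For trees of any depth, $d^2$ observations are necessary and sufficient, up to logarithmic factors, for testing or selection at a small fixed accuracy. These results hold although the copula itself cannot be estimated uniformly at any rate. Rank-based versions are valid for all continuous margins and attain the same upper bounds under an integrability condition that Clayton and Gumbel copulas satisfy.
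\end{abstract}

\section{Introduction}\label{sec:intro}

Hierarchical Archimedean copulas (HACs) describe dependence through a tree, with the variables at its leaves and an Archimedean generator at each node \citep{Joe1997,McNeil2008}. The tree is rarely known. A user must decide which groupings the data support and how much is lost by discarding the others. Our purpose is to determine how well this can be done when the generators are also unknown.

\citet{Perreault2024} treated the collapse of nodes as a testing problem on the boundary of a parameter space. Working with known margins, a given tree and a one-parameter family of generators, they derived the limit law of the likelihood ratio statistic. They also identified two obstacles. First, the limit depends on which of the other nodes are collapsed. Second, the test is sensitive to the family: in their simulations, a nominal $5\%$ test based on Clayton generators rejects a true null in up to $94\%$ of trivariate Frank samples.

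We remove both obstacles, in finite samples. Our main result, Theorem~\ref{thm:distance}, shows that the order in which the variables fall within an observation determines, up to explicit factors, how far a HAC is from any given tree. Theorem~\ref{thm:minimax} gives the resulting minimax rates.

\subsection{Trees and nested generators}\label{sec:hac}

Let $d\ge3$ and $[d]=\{1,\dots,d\}$. A \emph{tree} $T$ is a family of subsets of $[d]$, called nodes, each with at least two elements, such that $[d]\in T$ and any two nodes are nested or disjoint. The \emph{children} of a node are the maximal nodes and singletons properly contained in it. The \emph{depth} $h(T)$ is the largest number of nodes in a chain. For $|S|\ge2$, let $\langle S\rangle_T$ be the smallest node containing $S$. For distinct $i,j,l$, we say that $T$ \emph{displays} the triple $ij|l$ if $l\notin\langle\{i,j\}\rangle_T$.

Give each node $A$ a generator $\psi_A$ with inverse $\phi_A$. The corresponding HAC is $C=C^{[d]}$, where $C^{\{i\}}(u)=u_i$ and
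\[
C^A(u)=\psi_A\Big[\sum\nolimits_{B\text{ child of }A}\phi_A\{C^B(u)\}\Big].
\]
A node whose generator equals that of its parent can be deleted without changing $C$. This is node collapse.

Likelihood methods for selecting the tree were developed by \citet{Okhrin2013} and \citet{Okhrin2024}. The closest nonparametric work is that of \citet{Segers2014}, from which we take the idea of working with triples. They test each triple by comparing Kendall distributions, with bootstrap calibration. \citet{Gorecki2017} showed that the population matrix of Kendall's taus determines the tree, and \citet{Perreault2023} gave asymptotic tests for the structure of such matrices. To our knowledge, no earlier result bounds the error in the joint distribution caused by a selected tree, or gives minimax rates, when the generators are unrestricted. An analogue of Theorem~\ref{thm:distance} for latent-tree Ising models, a parametric class, is due to \citet{Choo2022}. Our use of margins of fixed order as a loss follows \citet{Bresler2020}.

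\subsection{Aims and outline}

We ask three questions about an unknown HAC. Does it have a given tree? If a test does not reject that tree, how close is the HAC to one that has it? Can a tree with such a guarantee be selected from the data? We measure closeness in total variation, which controls the probability of every event, including all joint tail events.

The assumptions are stated in \S\ref{sec:assumptions}. In \S\ref{sec:tests} we give the main inequality, the procedures and their optimality. Unknown margins are treated in \S\ref{sec:ranks}, and \S\ref{sec:discussion} lists what remains open. All proofs are in Appendix~\ref{app:proofs}.

Throughout, $c$ and $K$ are positive absolute constants whose values may change, and $x\wedge y=\min(x,y)$. We identify a copula with its probability measure and write $C_J$ for its margin on $J\subseteq[d]$. For densities $p$ and $q$, $\TV(p,q)=\frac12\int|p-q|$ and $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$.

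\section{Assumptions}\label{sec:assumptions}

We assume only the standard sufficient nesting condition.

\begin{assumption}\label{ass:nesting}
Each $\psi_A$ is the Laplace transform of a distribution on $(0,\infty)$. For nodes $B\subset A$, the function $g_{AB}=\phi_A\circ\psi_B$ has a completely monotone derivative.
\end{assumption}

Let $\cH(T)$ be the set of HACs on $T$ satisfying Assumption~\ref{ass:nesting}. Let $\cH_h$ be the union of these sets over trees of depth at most $h$, and $\cH$ their union over all trees. Nodes may have equal generators, so every $\cH(T)$ contains the Archimedean copulas with completely monotone generators. Families may be mixed, and no condition is placed on moments or on Fisher information. Until \S\ref{sec:ranks} the margins are known, so that we observe $n$ independent copies of $U\sim C\in\cH$.

We use the frailty representation of these copulas \citep{McNeil2008,Hering2010}. There are positive variables $V_A$, $A\in T$, such that $V_{[d]}$ has Laplace transform $\psi_{[d]}$. Given $V_A$, the subtrees rooted at the children of $A$ are independent of each other and of the rest of the tree. For every node $B\subseteq A$ and every $i\in A$,
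\begin{equation}\label{eq:frailty}
\E(e^{-tV_B}\mid V_A)=e^{-V_Ag_{AB}(t)},\qquad \Prob(U_i\le u\mid V_A)=e^{-V_A\phi_A(u)}.
\end{equation}

For $3\le k\le d$, the distance from $C$ to the tree $T$ is
\[
D_k(C,T)=\inf_{C'\in\cH(T)}\ \max_{|J|=k}\TV(C_J,C'_J).
\]
Thus $D_d$ concerns the full joint distribution, while $D_k$ concerns all questions involving $k$ variables at a time.

\section{Betweenness tests}\label{sec:tests}

\subsection{The distance to a tree}

For distinct $i,j,l$, define
\[
b_{ij|l}=1-3\,\Prob(U_l\text{ lies strictly between }U_i\text{ and }U_j).
\]
This coefficient has an exact expression in terms of frailties. Put $\mu(v,v')=(v-v')/(v+v')$. For nodes $B\subseteq A$, let $V_B'$ be a conditionally independent copy of $V_B$ given $V_A$, and put $\gamma(A,B)=\E\{\mu(V_B,V_B')^2\}$.

\begin{lemma}\label{lem:between}
Let $C\in\cH(T)$.
\begin{enumerate}
\item[(i)] Suppose that $T$ displays $ij|l$, and let $B=\langle\{i,j\}\rangle_T$, $A=\langle\{i,j,l\}\rangle_T$ and $\mu=\mu(V_B,V_B')$. Then
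\[
b_{ij|l}=\E\Big(\frac{8\mu^2}{9-\mu^2}\Big)\in\Big[\tfrac89\gamma(A,B),\ \gamma(A,B)\Big],\qquad b_{il|j}=b_{jl|i}=-\tfrac12b_{ij|l}.
\]
If $b_{ij|l}=0$, then $(U_i,U_j,U_l)$ is exchangeable.
\item[(ii)] Suppose that $T$ does not display $ij|l$. Then $b_{ij|l}\le0$, and the law of $(U_i,U_j,U_l)$ is invariant under exchanging $l$ with one of $i,j$. Which one depends only on $T$.
\end{enumerate}
\end{lemma}

A positive $b_{ij|l}$ is therefore evidence against every tree that does not display $ij|l$. Let
\[
\Delta(C,T)=\max\big(0,\ \max\{b_{ij|l}:T\text{ does not display }ij|l\}\big).
\]
The next result shows that this evidence accounts for the whole distance to $T$.

\begin{theorem}\label{thm:distance}
For every $C\in\cH$, every tree $T$ and $3\le k\le d$,
\[
\tfrac13\Delta(C,T)\le D_k(C,T)\le\omega_k\{\Delta(C,T),h(T)\},
\]
where
\[
\omega_k(\delta,h)=\min\big\{6k(h\wedge k)\,\delta,\ K(\log k)\sqrt{k\delta}\big\}.
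\]
A single copula $C^T\in\cH(T)$ satisfies the upper bound for all $k$.
\end{theorem}

The copula $C^T$ is explicit. If $C\in\cH(T_*)$, give each $A\in T$ the generator of $\langle A\rangle_{T_*}$. The tree $T$ need not be a contraction or a refinement of $T_*$.

For fixed $d$, the theorem says that a total variation distance between infinite-dimensional models is equivalent to the maximum of finitely many linear functionals, uniformly over the generators. Two facts lie behind it. The conditional law of $k$ variables changes by at most $\sqrt k\,|\mu|$ in total variation when their frailty changes, whatever the generators below it. The first-order effects of these changes then cancel on averaging, which leaves a term of order $\E\mu^2$.

\subsection{Collapse of one node}

Consider first the setting of \citet{Perreault2024}. It is known that $C\in\cH(T_1)$, and we ask whether a node $B$ can be collapsed into its parent $A$. Choose $i,j$ in different children of $B$ and $l\in A\setminus B$. Let $N$ count the observations in which $U_l$ lies between $U_i$ and $U_j$.

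\begin{corollary}\label{cor:single}
Let $T_0=T_1\setminus\{B\}$. If $C\in\cH(T_0)$, then $N$ is binomial with parameters $(n,1/3)$. The level-$\alpha$ binomial test that rejects for small $N$ has power at least $1-\alpha$ at every $C\in\cH(T_1)$ for which
\[
D_k(C,T_0)\ge26k\sqrt{\log(1/\alpha)/n}\quad\text{for some }k.
\]
\end{corollary}

The null law does not depend on the generators or on whether other nodes are collapsed. The hypothesis that at least one of several nodes collapses can be tested with the largest of their $p$-values. The hypothesis that all of them collapse can be tested with Bonferroni's inequality.

\subsection{Confidence sets and selection of a tree}

Now let the tree be unknown. Call a set $\cS$ of triples \emph{$\delta$-accurate} if it contains every triple with $b_{ij|l}>\delta$ and none with $b_{ij|l}\le0$. Given $\cS$, we \emph{reject} each tree that fails to display some member of $\cS$.

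To select a tree, we apply the algorithm of \citet{Aho1981} and then prune. Start from $A=[d]$, and join $i,j\in A$ by an edge if $ij|l\in\cS$ for some $l\in A$. Take the connected components as the children of $A$, and repeat within each component that has at least two elements. If the graph is connected, take all children to be singletons. Finally, delete non-root nodes one at a time for as long as this can be done with all members of $\cS$ displayed. Call the result $\hat T$. The computation takes polynomial time.

Let $\hat b_{ij|l}$ be the sample version of $b_{ij|l}$, and set
\[
\delta_n=3\sqrt{2\log(d^3/\alpha)/n},\qquad \cS_n=\{ij|l:\hat b_{ij|l}>\delta_n/2\}.
\]

\begin{theorem}\label{thm:procedures}
For every $C\in\cH$, the set $\cS_n$ is $\delta_n$-accurate with probability at least $1-\alpha$. Whenever a set $\cS$ is $\delta$-accurate, the following hold for all $3\le k\le d$.
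\begin{enumerate}
\item[(i)] No tree $T$ with $C\in\cH(T)$ is rejected, and every tree that is not rejected satisfies $D_k(C,T)\le\omega_k\{\delta,h(T)\}$.
\item[(ii)] If $C\in\cH_h$, then $h(\hat T)\le h$ and $D_k(C,\hat T)\le\omega_k(\delta,h)$.
\item[(iii)] No node of $\hat T$ can be collapsed: $C\notin\cH(\hat T\setminus\{A\})$ for each non-root $A\in\hat T$.
\item[(iv)] If $C\in\cH(T_*)$ and $b_{ij|l}>\delta$ for every triple displayed by $T_*$, then $\hat T=T_*$.
\end{enumerate}
\end{theorem}

Part (i) holds for all trees at once, so it also applies to a tree chosen after looking at the data. Parts (i)--(iii) need no separation between nodes. A node may be too weak to detect, but then omitting it has a bounded effect on the joint distribution.

\subsection{Minimax rates}

Let $\varepsilon_k^{\rm test}(n,T)$ be the infimum of the $\varepsilon>0$ for which some test rejects with probability at most $1/10$ on $\cH(T)$, and with probability at least $9/10$ at every $C\in\cH$ with $D_k(C,T)\ge\varepsilon$. Let $\varepsilon_k^{\rm sel}(n,d,h)$ be the infimum of the $\varepsilon>0$ for which some tree estimator $\tilde T$ satisfies $\Prob\{D_k(C,\tilde T)\le\varepsilon\}\ge9/10$ for every $C\in\cH_h$. Arbitrary procedures are allowed in both definitions.

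\begin{theorem}\label{thm:minimax}
Let $n\ge1$, $d\ge3$ and $h\ge2$, and let $T$ be any tree.
\begin{enumerate}
\item[(i)] For $3\le k\le d$, both $\varepsilon_k^{\rm sel}(n,d,h)$ and $\varepsilon_k^{\rm test}(n,T)$ lie between $c\,(1\wedge\sqrt{\log d/n})$ and $Kk^2\sqrt{\log d/n}$.
\item[(ii)] For the full joint distribution,
\begin{align*}
c\,\big(1\wedge d\sqrt{\log d/n}\big)&\le\varepsilon_d^{\rm sel}(n,d,h)\le Kh\,d\sqrt{\log d/n},\\
c\,\big(1\wedge d/\sqrt n\big)&\le\varepsilon_d^{\rm test}(n,T)\le Kh(T)\,d\sqrt{\log d/n}.
\end{align*}
\item[(iii)] Whatever the depth, both quantities in (ii) are at most $K\{d^2(\log d)^5/n\}^{1/4}$.
\end{enumerate}
The upper bounds are attained by the procedures of Theorem~\ref{thm:procedures}.
\end{theorem}

For bounded depth and small $\varepsilon$, tree selection thus requires exactly the order of $d^2(\log d)/\varepsilon^2$ observations. For any depth and a small fixed $\varepsilon$, the order is $d^2$ up to logarithmic factors, for both selection and testing. For margins of fixed order, a number of observations logarithmic in $d$ is necessary and sufficient.

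These rates cannot be obtained by first estimating the copula.

\begin{proposition}\label{prop:noest}
For every $n$ and every estimator $\hat C$, there is a $C\in\cH_2$ such that $\Prob\{\TV(\hat C_{\{1,2\}},C_{\{1,2\}})\ge c\}\ge1/3$.
\end{proposition}

\section{Unknown margins}\label{sec:ranks}

Suppose now that the observations have copula $C\in\cH$ and unknown continuous margins. Form $M=\lceil32\log(d^3/\alpha)\rceil$ disjoint groups of $s=\lfloor n/M\rfloor$ observations, and rank each variable within each group. For a given group and given $\{i,j,l\}$, let $N_l$ count the observations whose rank in variable $l$ lies strictly between their ranks in variables $i$ and $j$. Define $N_i$ and $N_j$ in the same way. The group \emph{votes} for $ij|l$ if $N_l<N_i\wedge N_j$. Let $\cS_n'$ consist of the triples with at least $5M/8$ votes, and put $\cS_n'=\emptyset$ if $s<2$.

The power of this procedure depends on
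\[
L(C)=\max_{A}\int_0^1\lambda_A(u)^{-1/2}\,du,\qquad\lambda_A(u)=-\phi_A(u)/\phi_A'(u),
\]
where the maximum is over the nodes. Here $u+\lambda_A(u)$ is the bivariate Kendall distribution function \citep{Genest1993}. For a Gumbel generator with parameter $\theta$, $\lambda(u)=u\log(1/u)/\theta$ and the integral equals $\sqrt{2\pi\theta}$. For a Clayton generator, $\lambda(u)=u(1-u^\theta)/\theta$, and the inequality $1-e^{-y}\ge y/(1+y)$ bounds the integral by $\sqrt{2\pi}+2\sqrt\theta$.

\begin{theorem}\label{thm:ranks}
For every $C\in\cH$ and all continuous margins, $\cS_n'$ is $\delta_n'$-accurate with probability at least $1-\alpha$, where
\[
\delta_n'=K\,L(C)\sqrt{\log(d^3/\alpha)/n}\in(0,\infty].
\]
Hence parts (i)--(iv) of Theorem~\ref{thm:procedures} hold with $\delta=\delta_n'$. For fixed $k$ and $L_0\ge4$, the rate $1\wedge\sqrt{\log d/n}$ is minimax for testing and selection over the HACs with $L(C)\le L_0$.
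\end{theorem}

The procedure does not use $L(C)$, and its level is guaranteed even when $L(C)=\infty$. A guarantee on the power of a rank test does need some restriction.

\begin{proposition}\label{prop:norank}
Let $d=3$ and $T=\{[3]\}$. For every $n$ and every rank test of level $\alpha$ on $\cH(T)$, the infimum of its power over $\{C\in\cH:D_3(C,T)\ge c\}$ is at most $\alpha$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

Under the standard nesting condition, inference about the tree of a HAC can be separated from estimation of its generators. This suggests choosing the tree first, by Theorem~\ref{thm:procedures} or Theorem~\ref{thm:ranks}, and fitting parametric families afterwards. A poor choice of family then cannot create spurious nodes.

Our optimality statements concern rates. When a regular parametric family is correct, the likelihood ratio test can be more powerful. The constants in Theorem~\ref{thm:ranks} are large, and we have not tried to tune the rank procedure for small samples.

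Three questions about rates remain open. The testing bounds in Theorem~\ref{thm:minimax}(ii) differ by a factor $\sqrt{\log d}$. For deep trees, we have not determined the joint dependence on $d$ and $\varepsilon$. Finally, the lower bounds of order $d^2$ use strongly dependent copulas whose frailties range over many scales. Fewer observations may suffice for $D_d$ when $L(C)$ is bounded.

\begin{thebibliography}{99}
\bibitem[Aho et~al., 1981]{Aho1981} Aho, A.~V., Sagiv, Y., Szymanski, T.~G., and Ullman, J.~D. (1981). Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. \emph{SIAM J. Comput.}, 10:405--421.
\bibitem[Bresler and Karzand, 2020]{Bresler2020} Bresler, G. and Karzand, M. (2020). Learning a tree-structured Ising model in order to make predictions. \emph{Ann. Stat.}, 48:713--737.
\bibitem[Choo et~al., 2022]{Choo2022} Choo, D., Dagan, Y., Daskalakis, C., and Kandiros, A.~V. (2022). Learning and testing latent-tree Ising models efficiently. arXiv:2211.13291.
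\bibitem[Foster et~al., 2024]{Foster2024} Foster, D.~J., Han, Y., Qian, J., and Rakhlin, A. (2024). Online estimation via offline estimation: an information-theoretic framework. \emph{Adv. Neural Inf. Process. Syst.}, 37. arXiv:2404.10122.
\bibitem[Genest and Rivest, 1993]{Genest1993} Genest, C. and Rivest, L.-P. (1993). Statistical inference procedures for bivariate Archimedean copulas. \emph{J. Am. Stat. Assoc.}, 88:1034--1043.
\bibitem[G\'orecki et~al., 2017]{Gorecki2017} G\'orecki, J., Hofert, M., and Hole\v{n}a, M. (2017). Kendall's tau and agglomerative clustering for structure determination of hierarchical Archimedean copulas. \emph{Depend. Model.}, 5:75--87.
\bibitem[Hering et~al., 2010]{Hering2010} Hering, C., Hofert, M., Mai, J.-F., and Scherer, M. (2010). Constructing hierarchical Archimedean copulas with L\'evy subordinators. \emph{J. Multivar. Anal.}, 101:1428--1433.
\bibitem[Hofert and Pham, 2013]{Hofert2013} Hofert, M. and Pham, D. (2013). Densities of nested Archimedean copulas. \emph{J. Multivar. Anal.}, 118:37--52.
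\bibitem[Jayram, 2009]{Jayram2009} Jayram, T.~S. (2009). Hellinger strikes back: a note on the multi-party information complexity of AND. In \emph{APPROX--RANDOM 2009}, 562--573.
\bibitem[Joe, 1997]{Joe1997} Joe, H. (1997). \emph{Multivariate Models and Dependence Concepts}. Chapman \& Hall.
\bibitem[Klement et~al., 2001]{Klement2001} Klement, E.~P., Mesiar, R., and Pap, E. (2001). Uniform approximation of associative copulas by strict and non-strict copulas. \emph{Illinois J. Math.}, 45:1393--1400.
\bibitem[McNeil, 2008]{McNeil2008} McNeil, A.~J. (2008). Sampling nested Archimedean copulas. \emph{J. Stat. Comput. Simul.}, 78:567--581.
\bibitem[Okhrin et~al., 2013]{Okhrin2013} Okhrin, O., Okhrin, Y., and Schmid, W. (2013). On the structure and estimation of hierarchical Archimedean copulas. \emph{J. Econom.}, 173:189--204.
\bibitem[Okhrin and Ristig, 2024]{Okhrin2024} Okhrin, O. and Ristig, A. (2024). Penalized estimation of hierarchical Archimedean copula. \emph{J. Multivar. Anal.}, 201:105274.
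\bibitem[Perreault et~al., 2023]{Perreault2023} Perreault, S., Ne\v{s}lehov\'a, J.~G., and Duchesne, T. (2023). Hypothesis tests for structured rank correlation matrices. \emph{J. Am. Stat. Assoc.}, 118:2889--2900.
\bibitem[Perreault et~al., 2024]{Perreault2024} Perreault, S., Tang, Y., Pan, R., and Reid, N. (2024). Inference for overparametrized hierarchical Archimedean copulas. arXiv:2411.10615.
\bibitem[Segers and Uyttendaele, 2014]{Segers2014} Segers, J. and Uyttendaele, N. (2014). Nonparametric estimation of the tree structure of a nested Archimedean copula. \emph{Comput. Stat. Data Anal.}, 72:190--204.
\bibitem[Tsybakov, 2009]{Tsybakov2009} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app:proofs}

\subsubsection*{Proof of Lemma~\ref{lem:between}}

(i) By \eqref{eq:frailty}, $\Prob(U_l\le u\mid V_A)=\E\{e^{-V_B'\phi_B(u)}\mid V_A\}$. We may therefore represent $\phi_B(U_i),\phi_B(U_j),\phi_B(U_l)$ as conditionally independent exponential variables with rates $v,v,v'$, where $(v,v')=(V_B,V_B')$. The third lies between the other two with conditional probability $2vv'/\{(2v+v')(v+v')\}$. Since $(V_B,V_B')$ is exchangeable, we may replace this by its symmetrization,
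\[
\frac{3vv'}{(2v+v')(v+2v')}=\frac{3(1-\mu^2)}{9-\mu^2}.
\]
This gives the formula for $b_{ij|l}$ and its bounds. The other two coefficients are equal by symmetry, and the three sum to zero. If $b_{ij|l}=0$, then $V_B=V_B'$ almost surely and the triple is exchangeable.

(ii) If $T$ displays $il|j$ or $jl|i$, apply the representation in (i) to that triple. Otherwise $i,j,l$ lie in different children of one node, and the triple is exchangeable. \qed

\subsubsection*{Three lemmas on Hellinger distance}

We use the standard facts that $\TV\le H$, that $\TV$ and $H^2$ are jointly convex, and that both are subadditive over products. For a node $R$ and $\emptyset\ne S\subseteq R$, let $f_{R,S}(\cdot\mid v)$ be the conditional density of $U_S$ given $V_R=v$.

\begin{lemma}\label{lem:affinity}
For $v,v'>0$,
\[
\int\sqrt{f_{R,S}(u\mid v)f_{R,S}(u\mid v')}\,du\ge\{1-\mu(v,v')^2\}^{|S|/2}.
\]
\end{lemma}

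\begin{proof}
As in the density formulas of \citet{Hofert2013}, on the open cube we have
\[
f_{R,S}(u\mid v)=e^{-v\Lambda(u)}\sum_{j=0}^{|S|}v^ja_j(u),\qquad\Lambda>0,\quad a_j\ge0.
\]
We check this by induction from the leaves. The form is preserved under products over children, and a singleton child contributes $v|\phi_R'|e^{-v\phi_R}$. For a child $B$ that is a node,
\[
\E(V_B^je^{-V_B\Lambda}\mid V_R=v)=(-1)^j\partial_\Lambda^je^{-vg_{RB}(\Lambda)}.
\]
By Fa\`a di Bruno's formula and the complete monotonicity of $g_{RB}'$, this is $e^{-vg_{RB}(\Lambda)}$ times a polynomial in $v$ of degree at most $j$ with nonnegative coefficients.

Let $\bar v=(v+v')/2$, so that $vv'=\bar v^2(1-\mu^2)$. By the Cauchy--Schwarz inequality,
\[
\sqrt{f_{R,S}(u\mid v)f_{R,S}(u\mid v')}\ge e^{-\bar v\Lambda}\sum_j(vv')^{j/2}a_j\ge(1-\mu^2)^{|S|/2}f_{R,S}(u\mid\bar v).
\]
Integration finishes the proof.
\end{proof}

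\begin{lemma}\label{lem:second}
Let $p_1,\dots,p_r$ be random densities, with any joint law, and let $q_a=\E p_a$. Then
\[
\TV\Big(\E\bigotimes_ap_a,\ \bigotimes_aq_a\Big)\le(1+\sqrt2)\sum_a\E H^2(p_a,q_a).
\]
\end{lemma}

\begin{proof}
Norms are in $L^2$ unless indicated. Put $s_a=\sqrt{p_a}-\sqrt{q_a}$, $x_a=\|s_a\|^2$ and $x=\sum_ax_a$. Let $P=\bigotimes_a\sqrt{p_a}$ and $Q=\bigotimes_a\sqrt{q_a}$, and denote partial products by the subscripts ${<}a$ and ${>}a$. With $\ell=\sum_aQ_{<a}\otimes s_a\otimes Q_{>a}$, telescoping gives
\[
P-Q-\ell=\sum_a(P_{<a}-Q_{<a})\otimes s_a\otimes Q_{>a},\qquad\|P_{<a}-Q_{<a}\|^2\le2\wedge\sum_{a'<a}x_{a'}.
\]
Write $s_a=r_a-\frac12x_a\sqrt{q_a}$. Then $r_a\perp\sqrt{q_a}$ and $\|r_a\|^2\le x_a$. The terms containing the $r_a$ are mutually orthogonal, so their sum has squared norm at most $\sum_{a'<a}x_{a'}x_a\le x^2/2$. The norms of the remaining terms sum to at most $x/\sqrt2$. Hence $\|P-Q-\ell\|\le\sqrt2\,x$.

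Now use
\[
P^2-Q^2=(P-Q)^2+2Q(P-Q-\ell)+2Q\ell.
\]
The first two terms have $L^1$ norms at most $x$ and $2\sqrt2\,x$. Since $p_a-q_a=2\sqrt{q_a}\,s_a+s_a^2$ has mean zero, $2\sqrt{q_a}\,\E s_a=-\E s_a^2$. Thus $\|\E(2Q\ell)\|_1\le\E x$, and $\|\E P^2-Q^2\|_1\le(2+2\sqrt2)\E x$.
\end{proof}

The third lemma is a known result: it is Lemma~D.2 of \citet{Foster2024}, which builds on \citet{Jayram2009}.

\begin{lemma}\label{lem:chain}
There is an absolute constant $K_0$ with the following property. If $P$ and $Q$ are laws of $(X_1,\dots,X_r)$, with successive conditional laws $P_a(\cdot\mid X_{<a})$ and $Q_a(\cdot\mid X_{<a})$, then
\[
H^2(P,Q)\le K_0\,\E_P\sum_aH^2\{P_a(\cdot\mid X_{<a}),Q_a(\cdot\mid X_{<a})\}.
\]
\end{lemma}

\subsubsection*{Proof of Theorem~\ref{thm:distance}}

The lower bound follows from Lemma~\ref{lem:between}(ii), because $|b_{ij|l}(C)-b_{ij|l}(C')|$ is at most three times the total variation distance between the trivariate margins.

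For the upper bounds, let $C\in\cH(T_*)$ and write $\bar A=\langle A\rangle_{T_*}$ for $A\in T$. Let $C^T$ have tree $T$ and generator $\psi_{\bar A}$ at $A$. It satisfies Assumption~\ref{ass:nesting}, since $B\subset A$ implies $\bar B\subseteq\bar A$. Fix $J$ with $|J|=k$, and put $k_A=|J\cap A|$. For $A\in T$, let $\Delta_A$ be the maximum of $0$ and the $b_{ij|l}$ with $i,j,l\in A$ and $i,j$ in different children of $A$. The tree $T$ displays none of these triples, so $\Delta_A\le\Delta:=\Delta(C,T)$. Below, the children of a node of $T$ are its children in $T$, unless stated otherwise.

\emph{Step 1: the frailties shared by the children of $A$.} Let $\cR_A$ be the set of nodes of $T_*$ that are contained in $\bar A$ and meet at least two children of $A$. This set contains $\bar A$ and is closed upwards within $\bar A$. For $i\in A$, let $R(i)$ be its smallest member containing $i$. Then $R(i)=\langle\{i,j\}\rangle_{T_*}$ for some $j$ in another child of $A$. We claim that
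\begin{equation}\label{eq:gamma}
\gamma\{\bar A,R(i)\}\le\tfrac98\Delta_A.
\end{equation}
The left side is zero if $R(i)=\bar A$. Otherwise $R(i)$ lies in a child of $\bar A$ in $T_*$. By minimality of $\bar A$, some $l\in A$ lies outside that child. Then $\langle\{i,j,l\}\rangle_{T_*}=\bar A$, and Lemma~\ref{lem:between}(i) gives \eqref{eq:gamma}.

Let $\cG_A=\sigma(V_R:R\in\cR_A)$. Call the maximal nodes of $T_*$ and singletons inside $\bar A$ that are not in $\cR_A$ \emph{branches}. Given $\cG_A$, the branches are independent, and the law of each depends only on the frailty of its parent. Each branch meets at most one child of $A$. Consequently the vectors $U_{J\cap B}$, for the children $B$ of $A$, are independent given $\cG_A$, with densities
\[
p_B=\bigotimes_Rf_{R,S_R}(\cdot\mid V_R),\qquad S_R=\{i\in J\cap B:R(i)=R\}.
\]
Empty factors are omitted. Put $q_B=\E(p_B\mid V_{\bar A})$. Let $p_B'$ be formed from a conditionally independent copy $(V_R')$ of the frailties given $V_{\bar A}$. By convexity, Lemma~\ref{lem:affinity}, the inequality $1-\prod_i(1-x_i)^{1/2}\le\sum_ix_i$ for $x_i\in[0,1]$, and \eqref{eq:gamma},
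\begin{equation}\label{eq:block}
\E H^2(p_B,q_B)\le\E H^2(p_B,p_B')\le2\sum_{i\in J\cap B}\gamma\{\bar A,R(i)\}\le\tfrac94k_B\Delta_A.
\end{equation}

\emph{Step 2: the linear bound.} Let $P_A$ be the density of $U_{J\cap A}$ given $V_{\bar A}$ under $C$. Let $Q_A$ be the corresponding density under $C^T$ given the frailty of $A$, evaluated at the value $V_{\bar A}$. The frailty transition from $A$ to a child $B$ under $C^T$ is the transition from $\bar A$ to $\bar B$ under $C$. Therefore
\[
P_A=\E\Big(\bigotimes_Bp_B\ \Big|\ V_{\bar A}\Big),\qquad Q_A=\bigotimes_Bq_B^T,
\]
where $q_B^T=q_B$ if $B$ is a singleton, while for a node $B$,
\[
q_B=\E(P_B\mid V_{\bar A}),\qquad q_B^T=\E(Q_B\mid V_{\bar A}).
\]
Let $\iota_A$ be the indicator that $J$ meets at least two children of $A$. If $\iota_A=0$, then $P_A=\bigotimes_Bq_B$. In general, Lemma~\ref{lem:second}, applied given $V_{\bar A}$, and \eqref{eq:block} give
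\[
\E\,\TV\Big(P_A,\bigotimes_Bq_B\Big)\le\tfrac94(1+\sqrt2)k_A\Delta_A\iota_A\le6k_A\Delta_A\iota_A.
\]
By the triangle inequality and convexity,
\[
\E\,\TV(P_A,Q_A)\le6k_A\Delta_A\iota_A+\sum_B\E\,\TV(P_B,Q_B),
\]
where the sum is over the children that are nodes. The root frailty has the same law under $C$ and $C^T$, so iteration yields
\begin{equation}\label{eq:nodewise}
\TV(C_J,C_J^T)\le6\sum_{A\in T}k_A\Delta_A\iota_A.
\end{equation}
Each $i\in J$ belongs to at most $h(T)\wedge k$ nodes with $\iota_A=1$. This proves the first bound.

\emph{Step 3: the bound free of depth.} Put $F_A=\{\E H^2(P_A,Q_A)\}^{1/2}$. Then $F_A=0$ if $k_A\le1$; we also put $F_B=0$ for singletons. With $\kappa=\frac94K_0\Delta$, we prove by induction on $k_A$ that
\begin{equation}\label{eq:induction}
F_A\le\sqrt{\kappa k_A}\,\log_2k_A\qquad(k_A\ge1).
\end{equation}
Let $k_A\ge2$ and $A_1=A$. Let $A_{t+1}$ be a child of $A_t$ containing the most elements of $J$, and stop at the first $A_s$ none of whose children contains two elements of $J$. Call a \emph{block} any child of some $A_t$, $t\le s$, that meets $J$ and is not itself on this path. The blocks partition $J\cap A$, and each has $k_B\le k_A/2$.

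Let $\cV=\sigma(V_{\bar A_1},\dots,V_{\bar A_s})$, and let $P^*$ be the density of $U_{J\cap A}$ given $\cV$. Put $\tilde P=\bigotimes q_B$ and $\tilde Q=\bigotimes q_B^T$, where the products run over the blocks. Then $P_A=\E(P^*\mid V_{\bar A})$ and $Q_A=\E(\tilde Q\mid V_{\bar A})$.

List the blocks in order of decreasing $t$, and consider a block $B$ that is a child of $A_t$. Given $\cG_{A_t}$, the vector $U_{J\cap B}$ is independent of $\cV$ and the earlier blocks jointly. Indeed:
\begin{itemize}
\item the earlier blocks lie in other children of $A_t$;
\item for $t'>t$, the node $\bar A_{t'}$ belongs to $\cR_{A_t}$ or lies in a branch that meets $A_{t+1}$, and such a branch does not meet $B$;
\item for $t'\le t$, the node $\bar A_{t'}$ is $\bar A_t$ or one of its ancestors.
\end{itemize}
Thus the density of $U_{J\cap B}$ given $\cV$ and the earlier blocks is a conditional expectation of $p_B$. Since $q_B$ is $\cV$-measurable, convexity and \eqref{eq:block} bound its expected squared Hellinger distance from $q_B$ by $\frac94k_B\Delta$. Lemma~\ref{lem:chain}, applied given $\cV$, now gives $\E H^2(P^*,\tilde P)\le\kappa k_A$.

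Also $\E H^2(\tilde P,\tilde Q)\le\sum_BF_B^2$. By convexity, the triangle inequality and the induction hypothesis,
\[
F_A\le\sqrt{\kappa k_A}+\Big(\sum_BF_B^2\Big)^{1/2}\le\sqrt{\kappa k_A}\,\{1+\log_2(k_A/2)\}.
\]
This is \eqref{eq:induction}. Finally, $\TV(C_J,C_J^T)\le F_{[d]}$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:single}}

The triples displayed by $T_1$ but not by $T_0$ are exactly those of the type chosen. By Lemma~\ref{lem:between}(i), they share one coefficient $b\ge0$. The count $N$ is binomial with parameters $n$ and $(1-b)/3$, and $b=0$ if $C\in\cH(T_0)$ by Lemma~\ref{lem:between}(ii).

In \eqref{eq:nodewise} with $T=T_0$, only the node $A$ contributes, so $D_k(C,T_0)\le6kb$. Put $t=3\sqrt{\log(1/\alpha)/(2n)}$. By Hoeffding's inequality, the test rejects whenever $1-3N/n\ge t$, and this happens with probability at least $1-\alpha$ if $b\ge2t$. The stated condition implies $b\ge2t$. \qed

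\subsubsection*{Proof of Theorem~\ref{thm:procedures}}

There are fewer than $d^3/2$ triples. For each, Hoeffding's inequality gives $\Prob(|\hat b-b|>\delta_n/2)\le2\alpha/d^3$. This proves the first assertion.

Now let $\cS$ be $\delta$-accurate and $C\in\cH(T_*)$. By Lemma~\ref{lem:between}(ii), $T_*$ displays every member of $\cS$. A tree that is not rejected has $\Delta(C,T)\le\delta$, so Theorem~\ref{thm:distance} gives (i).

In the graph formed on a set $A$, every edge joins two elements of the same child of $\langle A\rangle_{T_*}$. The graph is therefore disconnected, and $\langle B\rangle_{T_*}\subsetneq\langle A\rangle_{T_*}$ for each component $B$ with $|B|\ge2$. So the constructed tree has depth at most $h(T_*)$. If $ij|l\in\cS$ and $A$ is the smallest constructed node containing $i,j,l$, then $i$ and $j$ lie in one component, which does not contain $l$. Hence the triple is displayed. Pruning preserves both properties, and (ii) follows.

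After pruning, each $\hat T\setminus\{A\}$ is rejected, so (i) gives (iii). In case (iv), $\cS$ is exactly the set of triples displayed by $T_*$. The components are then the children in $T_*$, and no node can be deleted. \qed

\subsubsection*{A family of alternatives}

For $\theta\in[0,1]$, put $g_\theta(t)=t+\theta(1-e^{-t})$. Fix $\theta\in(0,1]$. For a pair $e=\{i,j\}$, let $G_e$ be the HAC with generator $e^{-t}$ at the root and $e^{-g_\theta(t)}$ at its only other node $e$. Let $G_\emptyset$ be the independence copula. Under $G_e$, the root frailty is $1$ and $V_e-1$ is Poisson with mean $\theta$.

With $u_i=e^{-g_\theta(x)}$ and $u_j=e^{-g_\theta(y)}$, the density of $G_e$ is
\[
1+w(u_e)=\frac{g_\theta'(x+y)^2-g_\theta''(x+y)}{g_\theta'(x)g_\theta'(y)}\exp\{\theta(1-e^{-x})(1-e^{-y})\}.
\]
It lies between $(1+\theta)^{-2}$ and $\{(1+\theta)^2+\theta\}e^\theta$, so $\sigma^2:=\int w^2\le(13\theta)^2$. The function $w$ integrates to zero in each argument. Hence the functions $w(u_e)$ are orthogonal for distinct pairs $e$. Applying Lemma~\ref{lem:between}(i) and keeping only the event $\{V_e,V_e'\}=\{1,2\}$ gives
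\[
\beta:=b_{ij|l}(G_e)\ge\tfrac{16}{81}\theta e^{-2\theta}\ge\theta/40.
\]

Let $\pi$ be a set of disjoint pairs, and let $e_1,\dots,e_\nu\in\pi\cup\{\emptyset\}$. Their \emph{ordinal sum} $G$ is the law of $\{(a-1+Y_i)/\nu\}_{i\in[d]}$, where $a$ is uniform on $[\nu]$ and $Y\sim G_{e_a}$ given $a$. It is a copula supported on the cells $I_a^d$, where $I_a=((a-1)/\nu,a/\nu)$. Ordinal sums of Archimedean copulas are known to be uniform limits of Archimedean copulas \citep{Klement2001}. We need convergence in total variation, within the nested class.

\begin{lemma}\label{lem:glue}
The copula $G$ is a total variation limit of members of $\cH(\pi\cup\{[d]\})$.
\end{lemma}

\begin{proof}
Let the root frailty $V$ be uniform on $\{\varrho,\varrho^2,\dots,\varrho^\nu\}$, with Laplace transform $\psi$, and let $\varrho\to\infty$. For $e\in\pi$, put $\theta_a=\theta\one\{e_a=e\}$ and $\kappa_a=\prod_{a'<a}(1+\theta_{a'})$. Take $\psi_e=\psi\circ g$, where
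\[
g(t)=t+\sum_a\theta_a\varrho^{-a}\{1-\exp(-\kappa_a\varrho^at)\}.
\]
Assumption~\ref{ass:nesting} holds. Since $1+\sum_{a'<a}\theta_{a'}\kappa_{a'}=\kappa_a$, for $s>0$ we have
\[
\varrho^ag\{s/(\kappa_a\varrho^a)\}\to g_{\theta_a}(s),\qquad\psi_e\{s/(\kappa_a\varrho^a)\}\to\{a-1+e^{-g_{\theta_a}(s)}\}/\nu.
\]
By the first limit, given $V=\varrho^a$, the variable $Z=V_e/(\kappa_a\varrho^a)$ converges in law to one plus a Poisson variable with mean $\theta_a$.

The functions in the second limit are convex, and their limit is smooth with a negative derivative. Their derivatives therefore converge locally uniformly. It follows that their inverses $\chi=\kappa_a\varrho^a\phi_e$ and the derivatives $\chi'$ converge on $I_a$.

Given $Z$, the two variables in $e$ are independent with density $-Z\chi'e^{-Z\chi}$. Realize the convergence of $Z$ almost surely. This density then converges pointwise on $I_a$ to a probability density on $I_a$, namely the rescaled conditional density under $G_{e_a}$. Scheff\'e's lemma gives convergence in total variation. The same argument with $g(t)=t$ covers the unpaired variables. Different pairs and unpaired variables are independent given $V$, which completes the proof.
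\end{proof}

Both $D_k(\cdot,T)$ and the law of a sample of size $n$ are continuous in total variation. In lower bounds with finitely supported priors, we may therefore treat ordinal sums as members of $\cH_2$. Taking $\pi=\emptyset$, we may treat the ordinal sum with every $e_a=\emptyset$ as a member of each $\cH(T)$.

\begin{lemma}\label{lem:far}
If $e_a$ is a pair not belonging to $T$ for a fraction $x$ of the indices $a$, then $D_d(G,T)\ge x\beta/6$.
\end{lemma}

\begin{proof}
Let $C'\in\cH(T)$. For each such $a$, choose $l_a\in\langle e_a\rangle_T\setminus e_a$. By Lemma~\ref{lem:between}(ii), we can write $e_a=\{i_a,j_a\}$ so that the margin of $C'$ on $\{i_a,j_a,l_a\}$ is symmetric in $i_a$ and $l_a$. Summing over these $a$, define
\[
f(u)=\sum_a\one\{u_{i_a},u_{j_a},u_{l_a}\in I_a\}\big(\one\{u_{i_a}\text{ is their median}\}-\one\{u_{l_a}\text{ is their median}\}\big).
\]
Then $\E_{C'}f=0$, and $\E_Gf=x\beta/2$ by Lemma~\ref{lem:between}(i).

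Choose $i_a$ arbitrarily for the other $a$. Put $W=\sum_{a=1}^\nu\one\{u_{i_a}\in I_a\}$ and $\Omega=\bigcup_aI_a^d$. We have $|f|\le W$, $W=1$ on $\Omega$, and $\E_{C'}W=1$ because the margins are uniform. Since $G(\Omega)=1$,
\[
\E_{C'}(|f|\one_{\Omega^c})\le1-C'(\Omega)\le\TV(G,C').
\]
As $|f\one_\Omega|\le1$, it follows that $x\beta/2\le3\,\TV(G,C')$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:minimax}}

The upper bounds follow from Theorem~\ref{thm:procedures} with $\alpha=1/10$.

For the lower bounds we use two standard arguments \citep[Chapter~2]{Tsybakov2009}. For testing, it suffices to find a mixture of alternatives whose sample law has a sufficiently small $\chi^2$ divergence from a null sample law.

For selection, suppose that the sample law under each value of a random parameter has Kullback--Leibler divergence at most $I$ from a fixed law. Suppose also that an event defined by the parameter and the estimator has probability at most $p_0\le1/2$ when the two are independent. If the event actually has probability at least $3/4$, then the data processing inequality gives
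\begin{equation}\label{eq:fano}
I\ge\tfrac34\log\frac{3}{4p_0}+\tfrac14\log\frac1{4(1-p_0)}\ge c\log(1/p_0).
\end{equation}

Let $m=\lfloor d/2\rfloor$, and let $d'\ge3$ be the largest odd integer not exceeding $d$. The two-element nodes of a tree are disjoint, so they make up at most a fraction $1/d'$ of all pairs.

\emph{Part (i).} Take $\theta=c\,(1\wedge\sqrt{\log d/n})$. If $e\notin T$, Theorem~\ref{thm:distance} gives $D_k(G_e,T)\ge\theta/120$.

For testing, draw $e$ uniformly from the pairs not in $T$, of which there are at least $d(d-1)/3$. By orthogonality, the $\chi^2$ divergence from independence is at most $3\{(1+\sigma^2)^n-1\}/\{d(d-1)\}$. This is small, uniformly in $d$ and $n$, when $c$ is small.

For selection, draw $e$ uniformly from all pairs. Apply \eqref{eq:fano} to the event $\{e\in\tilde T\}$, with $p_0=1/d'$ and $I=n\sigma^2$. For small $c$, it follows that $e\notin\tilde T$ with probability at least $1/4$.

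\emph{Part (ii).} Let $\pi$ be uniform over the sets of $m$ disjoint pairs. For a fixed set $\pi_0$ of disjoint pairs, put $X=|\pi\cap\pi_0|$. Any $r$ given disjoint pairs all belong to $\pi$ with probability $\prod_{a=0}^{r-1}(d'-2a)^{-1}$, and $d'-2a\ge m-a$. Hence $\E X\le m/3$ and $\E\binom Xr\le1/r!$. Consequently
\begin{equation}\label{eq:match}
\Prob(X\ge2m/3)\le p_0:=\tfrac12\wedge\frac1{\lceil2m/3\rceil!},\qquad\E e^{tX}\le\exp(e^t-1)\quad(t\ge0).
\end{equation}
Note that $\log(1/p_0)\ge c\,m\log d$.

Given $\pi$, draw $e_1,\dots,e_\nu$ independently and uniformly from $\pi$, and sample from their ordinal sum $G$. Let $\nu\to\infty$ with $n$ and $d$ fixed. The fraction of cells assigned to each pair of $\pi$ tends to $1/m$. By Lemma~\ref{lem:far}, with probability tending to one,
\begin{equation}\label{eq:far}
D_d(G,T')\ge\theta/960\quad\text{for every tree }T'\text{ with }|\pi\cap T'|<2m/3.
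\end{equation}
Also, with probability tending to one, the $n$ observations fall in different cells. Given $\pi$, the sample is therefore within $o(1)$ in total variation of $n$ independent copies of $(a,Y)$, where $a$ is uniform and $Y$ is independent of $a$ with density
\[
1+w_\pi,\qquad w_\pi(y)=\frac1m\sum_{e\in\pi}w(y_e).
\]
The null ordinal sum gives the same experiment with $w_\pi=0$. By orthogonality,
\[
\int w_\pi w_{\pi'}=\sigma^2|\pi\cap\pi'|/m^2.
\]

For testing, condition $\pi$ on $|\pi\cap T|<2m/3$, an event of probability at least $1/2$. Let $\pi,\pi'$ be independent draws from the unconditioned law. By \eqref{eq:match}, the $\chi^2$ divergence is at most
\[
4\,\E\big\{(1+\sigma^2|\pi\cap\pi'|/m^2)^n-1\big\}\le4\big\{\exp(e^{n\sigma^2/m^2}-1)-1\big\}.
\]
This is small for $\theta=c\,(1\wedge m/\sqrt n)$. Together with \eqref{eq:far}, it gives the testing bound.

For selection, apply \eqref{eq:fano} to the event $\{|\pi\cap\tilde T|\ge2m/3\}$, with $I=n\sigma^2/m$. If $\theta=c\,(1\wedge m\sqrt{\log d/n})$ with $c$ small, the event has probability less than $3/4$. By \eqref{eq:far}, $D_d(G,\tilde T)\ge\theta/960$ with probability at least $1/4-o(1)$, which exceeds $1/10$. \qed

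\subsubsection*{Proof of Proposition~\ref{prop:noest}}

Take $\theta=1$ and $e=\{1,2\}$. Draw the $e_a$ independently and uniformly from $\{e,\emptyset\}$, and sample from their ordinal sum $G$. Form $G'$ by redrawing $e_a$ in every cell that contains no observation. The sample has the same joint law with $G'$ as with $G$.

As $\nu\to\infty$, $\TV(G_{\{1,2\}},G'_{\{1,2\}})$ tends in probability to $\frac14\int|w|>0$. By the triangle inequality, any estimator has error at least $\frac19\int|w|$ with probability at least $1/2-o(1)$. Lemma~\ref{lem:glue} completes the proof. \qed

\subsubsection*{Proof of Theorem~\ref{thm:ranks}}

Ranks do not depend on the margins, so we work with $U$. Write $L=L(C)$. By \eqref{eq:frailty}, $\lambda_A(u)=\E(xV_Ae^{-xV_A})\le1/e$, where $x=\phi_A(u)$. Hence $L\ge1$. If $s<2$, the claim is trivial, because $\delta_n'\ge1$ for large $K$. Assume $s\ge2$.

\emph{Step 1: agreement of ranks and values.} Consider two variables $i,l$. Their margin is Archimedean, with generator $\psi$ and frailty $V$, say. Put $x=\phi(u)$ and $\lambda=\lambda(u)=-x\psi'(x)$. Convexity gives $u-C_{\{i,l\}}(u,u)=\psi(x)-\psi(2x)\le\lambda$. Since $Ve^{-Vx}\le1/(ex)$, the copula density satisfies
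\[
\frac{\psi''(x+y)}{\psi'(x)\psi'(y)}\le\frac1{e\lambda}\qquad\text{for all }y>0.
\]
Condition on one observation having $U_i=u$ and $U_l=u+t$, with $t>0$. Its rank in variable $l$ minus its rank in variable $i$ is a sum of $s-1$ independent copies of $\one\{U_l'\le u+t\}-\one\{U_i'\le u\}$, where $U'\sim C$. Each term has mean $t$ and second moment
\[
t+2\,\Prob(U_i'\le u,\ U_l'>u+t)\le t+2\lambda.
\]
Put $z=(s-1)\lambda$. By Chebyshev's inequality, the probability that the sum is not positive is at most $1\wedge(3/z)$ if $t\ge\lambda$, and at most $1\wedge\{3\lambda^2/(zt^2)\}$ if $t<\lambda$. Integrating over $t$ with the density bound gives at most $(1+2/e)\sqrt{3/z}$.

Now integrate over $u$, and double the result to cover $t<0$. The two ranks are tied or ordered differently from the two values with probability at most $9L/\sqrt s$.

\emph{Step 2: the votes.} If $b=b_{ij|l}\le0$, Lemma~\ref{lem:between} gives symmetry under exchanging $l$ with one of $i,j$. The probability of a vote is then at most $1/2$.

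Suppose $b\ge1000L/\sqrt s$. Let $N^\circ_i,N^\circ_j,N^\circ_l$ be the counts computed from the values rather than the ranks. By Lemma~\ref{lem:between}, $N^\circ_i-N^\circ_l$ and $N^\circ_j-N^\circ_l$ both have mean $sb/2$ and variance at most $s$. Let $Z$ count the observations for which ranks and values disagree on at least one of the three pairs. Step~1 gives $\E Z\le27L\sqrt s$.

The group votes for $ij|l$ if both differences exceed $sb/4$ and $Z\le sb/8$. By Chebyshev's and Markov's inequalities, it fails to vote with probability at most
\[
\frac{32}{sb^2}+\frac{216L}{b\sqrt s}\le\frac14.
\]
The groups are independent. In either case, Hoeffding's inequality bounds the probability of a wrong decision on the triple by $e^{-M/32}\le\alpha/d^3$. A union bound and $s\ge n/(2M)$ prove the accuracy statement.

\emph{Step 3: optimality.} Since $g_\theta'\ge1$ and $g_\theta(t)\le2t$, the generators of $G_e$ and $G_\emptyset$ satisfy $\lambda(u)\ge\frac12u\log(1/u)$. These copulas therefore have $L\le2\sqrt\pi<4$. The lower bounds in Theorem~\ref{thm:minimax}(i) use only these copulas, and they hold even with known margins. \qed

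\subsubsection*{Proof of Proposition~\ref{prop:norank}}

Let the root frailty $V$ be uniform on $\{\varrho,\dots,\varrho^\nu\}$, with Laplace transform $\psi$. Give the node $\{1,2\}$ the generator $\psi(\sqrt t)$. Its frailty is $V^2S$, where $S$ is independent of $V$ with Laplace transform $e^{-\sqrt t}$. Because $\mu$ is scale invariant, $b_{12|3}$ is a positive constant that does not depend on $\varrho$ or $\nu$. Thus $D_3(C,T)\ge c$.

With independent standard exponential variables $E_1,E_2,E_3$, the three coordinates are increasing functions of $V^2S/E_1$, $V^2S/E_2$ and $V/E_3$. Let $\varrho\to\infty$ and then $\nu\to\infty$. With probability tending to one, the $n$ values of $V$ are distinct and all three coordinates rank the observations in the order of these values.

The same holds under the Archimedean copula with generator $\psi$. The two laws of the ranks therefore have the same limit, and the power of a level-$\alpha$ rank test has upper limit at most $\alpha$. \qed

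\end{document}
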